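\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sc}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\vp}{\vec{p}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vl}{\vec{l}}
\newcommand{\hp}{\hat{p}}
\newcommand{\hx}{\hat{x}}
\newcommand{\W}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\vep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ti}{\widetilde}
\newcommand{\con}{\mathrm{const}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\nn}[1]{\langle #1\rangle}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\medskip\noindent\refstepcounter{para}\textbf{\thepara}\quad}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}{Definition}

\title{Massless Haag--Ruelle theory\\ by averaging along light rays}
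\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short, self-contained proof of the main results of Duch and Herdegen \cite{dh} on nonlocal massless boson fields: the relation between null asymptotes and energy-momentum transfer on the lightcone, and the construction of scattering states with Fock structure. The commutator of an annihilator and a creator turns out to be, asymptotically, an integral of ergodic means along light rays. Distinct rays meet only at the origin, so only the vacuum survives in the limit. This observation replaces the analysis of four-point functions and makes the clustering assumption of \cite{dh} unnecessary. The particles need not have disjoint sets of directions.

\vspace{1ex}\noindent
keywords: nonlocal fields, massless particles, Haag--Ruelle theory, mean ergodic theorem
\end{abstract}

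\section{Introduction}

This article concerns the scattering theory of massless bosons developed by Duch and Herdegen \cite{dh}. Their fields are bounded operators whose commutators decay in spacelike directions as an inverse power $\kappa>2$. Neither locality nor Lorentz covariance is assumed. The theory has two main results. In any positive energy representation, the null asymptote of a field is governed by its energy-momentum transfer near the lightcone, and solves the wave equation whenever it exists. In a vacuum representation, scattering states exist under a spectral condition of the Herbst type \cite{herbst}, or under locality, and a clustering assumption gives them the Fock structure. We prove these results as Theorems~\ref{fields} and~\ref{hr}, the second one without clustering. Their proofs are independent of each other.

The central difficulty has a simple physical origin. Massless particles moving in the same direction never separate. The commutator of an annihilator and a creator therefore does not vanish, and one has to show that it becomes a number. Buchholz \cite{bu77} did this for local fields by estimating a four-point function. The same route is taken in \cite{dy05,he14,dh}: one shortens the averaging interval, proves that the states are unaffected, and integrates a cluster estimate over several regions.

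The closest earlier work is that of Alazzawi and Dybalski \cite{ad}, who dispensed with the cluster estimate for Poincar\'e covariant local nets. They apply the mean ergodic theorem in the extended space $\Hc\otimes L^2(\mR^3)$ and obtain the commutation relations by an argument of Pohlmeyer's type. They also suggest that their method should help to remove the clustering assumption of \cite{dh}. That method rests on a square integrability theorem for almost local operators \cite{bu90}; the corresponding $L^2$ bound for nonlocal fields is given in \cite{he14'} only for $\kappa>3$.

We apply the ergodic theorem to the commutator itself, in the original Hilbert space (Lemma~\ref{ann}). No extended space, Lorentz covariance or limit operator is involved, and all $\kappa>2$ are covered. Two further devices shorten the proofs. Each field is decomposed once and for all into bands of energy transfer, after which only vectors of bounded energy occur. The wave equation is read off from the d'Alembertian in retarded coordinates.

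The remaining ingredients are known, but we prove them as well. The energy bound of Lemma~\ref{energy}, with the idea of its proof, is due to Buchholz \cite{bu90} and Herdegen \cite{he14'}. The use of Huygens' principle comes from \cite{bu75,bu77}. The commutator manipulations are those of Haag--Ruelle theory, as in \cite{dy05}, and angular partitions of unity are standard in this subject. In Section~\ref{secfields} the mixed norms, and the separation of two waves by a spatial multiplier, follow \cite{dh}.

The unit of length is fixed, and $t$ is a unit future timelike vector. We write $C_+$ for the set of nonzero future null vectors. The letter $l=t+\vl$ denotes such a vector with $|\vl\,|=1$; $dl$ is the solid angle and $\Delta_S$ the Laplacian on the sphere. Further,
\[
 \hp=\vp/|\vp\,|,\qquad p^\pm=p^0\pm|\vp\,|,\qquad \hp^\pm=t\pm\hp,
\]
\[
 \ti b(\omega)=\frac1{2\pi}\int e^{i\omega s}b(s)\,ds,\qquad
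 \hat\nu(p)=\frac1{(2\pi)^2}\int e^{ip\cdot x}d\nu(x).
\]
An overdot is the derivative in $s$.

\section{Null smearing}

Let $U(x)=e^{iP\cdot x}$ be a unitary representation of translations in $\Hc$, with spectral measure $E(\cdot)$ supported in the closed future cone. Let $\Pi_\Lambda$ project onto energies $P^0\le\Lambda$. For a bounded operator $B$ and a finite measure $\nu$ put
\[
 B(x)=U(x)BU(-x),\qquad B(\nu)=\int B(x)\,d\nu(x)=\int\hat\nu(p)\check B(p)\,dp .
\]
The operator distribution $\check B(p)$ transfers energy-momentum $p$.

\begin{dfn}[\cite{he14'}]
Put $D(x)=(1+\max\{|\vx|-|x^0|,0\})^{-\kappa}$. A pair $(B_1,B_2)$ is of $\kappa^\infty$-type if both $B_i(x)$ are smooth in norm and
\[
 \|[B_1',B_2'(x)]\|\le\con\,D(x)
\]
whenever $B_i'$ is a derivative of $B_i$, of any order $\ge0$.
\end{dfn}

The maximum in $D$ is proportional to the Euclidean distance of $x$ from the set $x^2\ge0$, so the property does not depend on $t$. The triangle inequality gives
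\begin{equation}\label{peetre}
 D(x+y)\le(1+|y^0|+|\vec y\,|)^\kappa D(x),
\end{equation}
so the property also survives smearing with Schwartz functions.

\begin{dfn}[\cite{dh}]
The space $\Sc_\ep$ consists of the smooth functions $b(s,l)$ such that, for each $m$, $\p_s^mb$ and its angular derivatives are $O((1+|s|)^{-m-1-\ep})$. Let $g\in C_c^\infty(0,\infty)$ be real with $\int g=1$, and let $\eta\in(0,1]$. For $R\ge1$ put $w=R^\eta$, $g_R(r)=w^{-1}g(1+(r-R)/w)$, and
\[
 B[r,b]=\frac r{2\pi}\int B(st+rl)\,b(s,l)\,ds\,dl,\qquad B[g_R,b]=\int g_R(r)B[r,b]\,dr.
\]
\end{dfn}

The weight $g_R$ is supported in an interval $[R/c,cR]$, and $\|g_R^{(m)}\|_1\le\con\,w^{-m}$. Its transform $\gamma_R(u)=\int g_R(r)e^{iru}dr$ satisfies
\begin{equation}\label{gamma}
 \gamma_R(0)=1,\qquad|\gamma_R(u)|\le\con\,(1+w|u|)^{-1}.
\end{equation}

The creation and annihilation parts $B^k_\pm$ are obtained on multiplying $\check B(p)$ by $e^{\mp ik\pi/2}\theta(\pm p^0)|p^0|^k$. We decompose them into \emph{bands}. Choose a Schwartz function $\phi$ with $\ti\phi$ supported in $\pm[1,2]$ and $2\pi\int_0^\infty v^{-k-1}\ti\phi(\pm v)\,dv=e^{\mp ik\pi/2}$. Comparison of multipliers shows that
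\begin{equation}\label{bands}
 B^k_\pm=\int_0^\infty B_\delta\,\delta^{k-1}d\delta,\qquad B_\delta=\int B(ut/\delta)\,\phi(u)\,du .
\end{equation}
The band $B_\delta$ has energy transfer in $\pm[\delta,2\delta]$. Since $\phi$ has Schwartz primitives of all orders, integration by parts trades $B$ for $\delta^{-m}\p_0^mB$ in the second formula. In particular, the first integral converges in norm.

Throughout we take $\kappa>2$, $\ep>2$, $k>3/2$ and test functions in $\Sc_\ep$. Lowering $\kappa$, we may assume that
\[
 2<\kappa<\min\{3,\ \ep,\ 2k-1\}.
\]
We write $G=G_\pm(P^0)$, where $G_\pm\ge0$ is nonincreasing and square integrable on $[0,\infty)$, and $G_+$ is bounded. An example is $(1+P^0)^{-1}$. A singularity of $G_-$ at zero is harmless, because an annihilation band vanishes on energies below $\delta$.

\section{Uniform bounds}

Put $\nn\nu^2=\iint D(x-y)\,d|\nu|(x)\,d|\nu|(y)$. We denote by $c(\delta)$ any function which is $O(\delta^{-(\kappa+1)/2})$ at zero and decreases rapidly at infinity. Such a function is integrable against $\delta^{k-1}d\delta$.

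\begin{lem}[\cite{bu90,he14'}]\label{energy}
If $(B,B^*)$ is of $\kappa^\infty$-type, then
\[
 \|B_\delta(\nu)G\|\le c(\delta)\nn\nu,\qquad\|B^k_\pm(\nu)G\|\le\con\,\nn\nu .
\]
\end{lem}
\begin{proof}
Let $A$ be that one of $B_\delta(\nu)$, $B_\delta(\nu)^*$ which lowers the energy, and let $q=\|[A,A^*]\|$. By \eqref{peetre} and the integration by parts just mentioned, $q\le\con_m\,\delta^{-\kappa}(1+\delta)^{-m}\nn\nu^2$ for every $m$. The function $a(\Lambda)=\|A\Pi_\Lambda\|^2$ vanishes for $\Lambda<\delta$, and
\[
 a(\Lambda)=\|\Pi_{\Lambda-\delta}A\Pi_\Lambda\|^2\le\|A^*\Pi_{\Lambda-\delta}\|^2\le a(\Lambda-\delta)+q .
\]
Hence $a(\Lambda)\le q\Lambda/\delta$. The function $G_\pm^2$ is the integral over $y>0$ of the indicators of the intervals $\{G_\pm^2>y\}$. If $\Lambda(y)$ are their lengths, then
\[
 \|AG\|^2=\|AG^2A^*\|\le\int_0^\infty a(\Lambda(y))\,dy\le\frac q\delta\,\|G_\pm\|_2^2 .
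\]
For the creation band use $\|A^*G\|^2\le\|AG\|^2+q\|G_+\|^2_\infty$. This proves the first bound, and \eqref{bands} gives the second.
\end{proof}

We set
\[
 \|b\|_*^2=\int\Big(\int|b(s,l)|(1+|s|)^\kappa ds\Big)^2dl .
\]
The \emph{angular support} of $b$ is the closure of the set of null directions $l$ for which $b(\cdot,l)\ne0$.

\begin{lem}\label{sphere}
(i) If $(B,B^*)$ is of $\kappa^\infty$-type, then uniformly in $r>0$
\[
 \|B_\delta[r,b]G\|\le c(\delta)\|b\|_*,\qquad\|B^k_\pm[r,b]G\|\le\con\,\|b\|_* .
\]
The same bounds hold with $g_R$ in place of $r$.

(ii) Let $(B_1,B_2)$ be of $\kappa^\infty$-type and let $b_1,b_2$ have disjoint angular supports. Then for $R_1,R_2\in[R,2R]$
\[
 \big\|\big[B_1[g_{R_1},b_1],B_2[g_{R_2},b_2]\big]\big\|\le\con\,R^{2-\kappa},
\]
even if the two operators are built with different $g$, $\eta$ and $t$.
\end{lem}
\begin{proof}
(i) Introduce $\rho=r|\vl-\vl'|\in[0,2r]$ and the azimuth $\varphi$ of $\vl'$ around $\vl$. Then $r^2dl'=\rho\,d\rho\,d\varphi$, and by \eqref{peetre}
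\begin{equation}\label{major}
 D\big((s-s')t+r(l-l')\big)\le(1+|s|)^\kappa(1+|s'|)^\kappa(1+\rho)^{-\kappa}.
\end{equation}
As $\int_0^\infty(1+\rho)^{-\kappa}\rho\,d\rho<\infty$, Schur's test shows that the measure $\nu$ defining $B[r,b]$ has $\nn\nu\le\con\,\|b\|_*$. Apply Lemma~\ref{energy}.

(ii) The vectors $(r_1l_1-r_2l_2)/R$ which occur lie in a fixed compact set of spacelike vectors. By \eqref{peetre} the commutator under the integral is at most $\con\,R^{-\kappa}(1+|s_1|)^\kappa(1+|s_2|)^\kappa$. The prefactor $r_1r_2$ is $O(R^2)$.
\end{proof}

\section{Asymptotic fields}\label{secfields}

In this section no vacuum is assumed. Let $(B,B^*)$ be of $\kappa^\infty$-type and put $C=B^k_\pm$. We first recall the meaning of momentum space integrals with nonsmooth multipliers. Fix $\alpha$ with $3/2<\alpha<6/(6-\kappa)$. Lemma~\ref{energy} at a fixed time and Young's inequality give
\begin{equation}\label{mixed}
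 \|C(j)G\|\le\con\int\|j(x^0,\cdot)\|_{L^\alpha(\mR^3)}\,dx^0 .
\end{equation}
Thus $\int\hat\nu(p)\check C(p)G\,dp=C(\nu)G$ extends by continuity to sums of finite measures and functions with finite norm \eqref{mixed}. This class is stable under convolution with finite measures. An additional polynomial factor in the multiplier is read as a derivative of $C$. The result depends only on the total multiplier, as one sees on convolving with a Schwartz approximate identity.

The outgoing wave is the operator
\[
 X_r=\frac1{2\pi}\int e^{irp^\mp}\,\ti b(p^0,\hp^\pm)\,\check C(p)G\,dp .
\]
We write $Y_r$ for the same integral with $e^{irp^\pm}\ti b(p^0,\hp^\mp)$ as the multiplier. The proof below shows that both are well defined.

\begin{thm}\label{fields}
The operators $C[r,b]G$ are bounded uniformly in $r$. Moreover, for some $\beta>0$ and with remainders estimated in norm:

(i) For $r\to\infty$,
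\[
 C[r,b]G=\frac i{2\pi}\int\Big[e^{irp^-}\ti b(p^0,\hp^+)-e^{irp^+}\ti b(p^0,\hp^-)\Big]\check C(p)G\,\frac{dp}{|\vp\,|}+O(r^{-\beta}).
\]

(ii) For $R\to\infty$, $\ C[g_R,\dot b]G=\int g_R(r)X_r\,dr+O(R^{-\beta})$.

(iii) Suppose that the weak limit $C^\out[b]G$ of $C[r,b]G$ exists for all $b\in\Sc_\ep$. Then
\[
 (\p_aC)^\out[l^ab]G=0,\qquad\Box\,C^\out[b]G=0,\qquad C^\out[\dot b]G=\mathop{\mathrm{w\text{-}lim}}_{r\to\infty}X_r .
\]
\end{thm}
\noindent
For integer $k$ and $f=\p_s^kb$, part (iii) is Theorem~7 of \cite{dh}. Part (i) uses only time derivatives of $B$.

\begin{proof}
The uniform bound is Lemma~\ref{sphere}. We treat the upper sign; for the lower one the roles of $p^+$ and $p^-$ are exchanged.

(i) Apply \eqref{radon} and \eqref{radonF} of the Appendix at each time $x^0$, with $h=b(x^0-r,\cdot)$. They show that the multiplier in (i) is the transform of the measure defining $C[r,b]$ plus a function $j_r$ with
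\[
 |j_r(x)|\le\con\,(1+|x^0-r|)^{-1-\ep}\,\theta(|\vx|-r)\,|\vx|^{-2}.
\]
By \eqref{mixed}, $\|C(j_r)G\|=O(r^{3/\alpha-2})$, and the exponent is negative.

(ii) In the coordinates $x=st+rl$ we have $r\Box=(2\p_s\p_r-\p_r^2-r^{-2}\Delta_S)\,r$ and $l^a\p_a=\p_r$. Therefore
\begin{align*}
 (\p_aC)[r,l^ab]&=\p_rC[r,b]-r^{-1}C[r,b],\\
 (\Box C)[r,b]&=-2\p_rC[r,\dot b]-\p_r^2C[r,b]-r^{-2}C[r,\Delta_Sb].
\end{align*}
Integrate against $g_R$ and move the $r$-derivatives onto the weight. The uniform bound gives
\begin{equation}\label{means}
 (\p_aC)[g_R,l^ab]G=O(w^{-1}),\qquad(\Box C)[g_R,b]G=O(w^{-1}).
\end{equation}

The function $|\vp\,|(1+|\vp\,|^2)^{-2}$ lies in the Sobolev space $H^2(\mR^3)$, so it is the transform of an integrable function. Hence $|\nabla|C$ is an integrable superposition of space translates of $(1-\Delta)^2C$, and (i) applies to it. Applying (i) also to the space derivatives $\p_jC$, we get
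\begin{equation}\label{XY}
\begin{aligned}
 X_r+Y_r&=(\p_jC)[r,l^jb]G+O(r^{-\beta}),\\
 i(X_r-Y_r)&=(|\nabla|C)[r,b]G+O(r^{-\beta}).
\end{aligned}
\end{equation}
Now $(\p_jC)[r,l^jb]=C[r,\dot b]+(\p_aC)[r,l^ab]$. In view of \eqref{means}, it remains to estimate $\int g_RY_r\,dr$.

For a single band $B_\delta$ in place of $C$, the derivation of \eqref{XY} gives $\|Y_r\|\le c(\delta)$ on the supports of the weights. Let $\zeta\in C_c^\infty(0,\infty)$ equal $1$ near $[1,2]$. On the band,
\[
 \frac1{p^+}=\frac1\delta\int_0^\infty\zeta(p^0/\delta)\,e^{-vp^0/\delta}\,e^{-v|\vp|/\delta}\,dv .
\]
The last exponential comes from the Poisson kernel, a probability density. So the right side is the transform of a measure of total variation at most $\con/\delta$. One integration by parts in $r$ therefore yields
\[
 \Big\|\int g_RY_r\,dr\Big\|\le c(\delta)\min\{1,(w\delta)^{-1}\}\le c(\delta)(w\delta)^{-\beta'},\qquad0<\beta'\le1 .
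\]
For $\beta'<k-(\kappa+1)/2$ this is integrable against $\delta^{k-1}d\delta$, and (ii) follows.

(iii) Derivatives are commutators with $P$. Thus, for any derivative $C'$ of $C$, the operators $C'[r,b]G$ converge between vectors of bounded energy. By the uniform bound they converge weakly, and the limit is the corresponding derivative of $C^\out[b]G$. A weak limit is also the limit of the $g_R$-means, so \eqref{means} gives the first two equations. By \eqref{XY} and dominated convergence $X_r$ has a weak limit, and (ii) identifies it.
\end{proof}

\section{Scattering states}

We now assume that $U$ has an invariant unit vector $\W$, unique up to a phase, and denote the projection onto it by $E_\W$. The fields $B$ belong to a $*$-algebra $\F$ in which all pairs are of $\kappa^\infty$-type. Put $E_\mu=E(\{p^2\le\mu^2\})$. A field satisfies the \emph{spectral condition} if
\begin{equation}\label{herbst}
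 \int_0^1\|(E_\mu-E_0)B\W\|\,\frac{d\mu}\mu<\infty .
\end{equation}
A \emph{creator} is a family $A_R=B^k_+[g_R,b]$. Its \emph{one-particle vector} is
\begin{equation}\label{psi}
 \psi=2\pi i\,e^{-ik\pi/2}(P^0)^{k-1}\,\ti b(P^0,\hat P^+)\,E_0B\W .
\end{equation}
The creators of \cite{dh} have $k=3$. If $f=\p_s^3b$ is extended homogeneously of degree $-2$ in $(s,l)$, then $\psi=2\pi i\ti f(1,P)E_0B\W$, which makes no reference to $t$. Below, each creator may have its own $B$, $k$, $b$, $g$, $\eta$ and $t$.

\begin{thm}\label{hr}
Let $\Psi_R=A_{1R}\cdots A_{nR}\W$ and $\Psi_R'=A'_{1R}\cdots A'_{mR}\W$, where the creators have one-particle vectors $\psi_j$ and $\psi_j'$.

(i) For any creators, $A_R\W\to\psi$ and $A_R^*A'_R\W\to(\psi,\psi')\W$ as $R\to\infty$. Moreover,
\begin{equation}\label{fock}
 \lim_{R\to\infty}(\Psi_R,\Psi_R')=\delta_{nm}\sum_{\pi\in S_n}\prod_{j=1}^n(\psi_j,\psi'_{\pi(j)}).
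\end{equation}

(ii) If $B_1,\dots,B_n$ satisfy the spectral condition, then $\Psi_R$ converges in norm.

(iii) Let $\F$ contain a translation covariant local net $\Oc\mapsto\F(\Oc)$ for which $\W$ is cyclic, as it is for an irreducible net. Then $B^k_\pm[g_R,b]G$ converges strongly for each local $B$, and $\Psi_R$ converges in norm for local $B_1,\dots,B_n$.
\end{thm}

By \eqref{fock}, $\|\Psi_R-\Psi_R'\|\to0$ if $n=m$ and $\psi_j=\psi_j'$ for all $j$. So the limits depend only on the one-particle vectors, and they span a symmetric Fock space. The proof occupies the rest of this section.

\para\label{reduce}
It is enough to treat single bands. Insert \eqref{bands} for each factor of $\Psi_R$. In the integrand every operator acts on a vector of energy at most $\con\sum_j\delta_j$. By Lemma~\ref{sphere}(i) with $G=(1+P^0)^{-1}$, the integrand is bounded by
\[
 \Big(1+\sum_j\delta_j\Big)^n\prod_jc(\delta_j)\,\delta_j^{k_j-1},
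\]
which is integrable and independent of $R$. The same applies when adjoints are present. The vector \eqref{psi} decomposes correspondingly. By dominated convergence we may therefore assume that every creator has the form
\[
 A_R=C[g_R,b],\qquad C=B_\delta,\qquad\psi=2\pi i\,|\vec P|^{-1}\,\ti b(P^0,\hat P^+)E_0C\W ,
\]
with fixed $\delta$. Then $A_R^*\W=0$. Any product of creators and their adjoints changes the energy by a bounded amount and is bounded on each $\Pi_\Lambda\Hc$, uniformly in $R$. We use these facts without further mention.

Incidentally, the proof of Theorem~\ref{fields}(ii) works band by band, with the same majorant. Hence the momentum space creators of \cite{dh}, given by $\int g_RX_r\,dr$, yield the same limits as the position space ones.

\para\label{one}
We compute the one-particle limit. For any bounded $B$ and $b\in\Sc_\ep$ we have $B[r,b]\W=m_r(P)B\W$, where by \eqref{phase}
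\begin{equation}\label{mr}
\begin{split}
 m_r(p)&=r\int e^{irp\cdot l}\,\ti b(p^0,l)\,dl\\
 &=\frac{2\pi i}{|\vp\,|}\Big[e^{irp^-}\ti b(p^0,\hp^+)-e^{irp^+}\ti b(p^0,\hp^-)\Big]+O\big(r^{-1}|\vp\,|^{-2}\big).
\end{split}
\end{equation}
On the spectral support of $C\W$ we have $\delta\le p^0\le2\delta$. If $|\vp\,|\le\delta/2$, then $p\cdot l\ge\delta/2$, and repeated integration by parts in $r$ gives $\int g_Rm_r\,dr=O(w^{-1})$. If $|\vp\,|\ge\delta/2$, then \eqref{gamma} and \eqref{mr} give
\[
 \int g_R(r)m_r(p)\,dr=\frac{2\pi i}{|\vp\,|}\,\gamma_R(p^-)\,\ti b(p^0,\hp^+)+O(w^{-1}).
\]
Here $\gamma_R(p^-)=1$ on the cone. Since $p^-\ge p^2/(4\delta)$, we have $\gamma_R(p^-)=O(w^{-1/2})$ for $p^2\ge w^{-1/2}$. Consequently
\begin{equation}\label{rate}
 \|A_R\W-\psi\|\le\con\,\big(\|(E_\mu-E_0)B\W\|+w^{-1/2}\big),\qquad\mu=w^{-1/4}.
\end{equation}
The right side decreases to zero. Under \eqref{herbst} it is summable over $R=2^j$, by monotonicity in $\mu$.

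\para
The next lemma takes the place of the clustering assumption.

\begin{lem}\label{ann}
Let $\xi=F(P)B\W$, where $B\in\F$ and $F$ is a bounded Borel function vanishing outside a compact subset of $C_+$. Then $A_R^*\xi\to(\psi,\xi)\W$ in norm.
\end{lem}
\begin{proof}
The component along $\W$ is given by \eqref{rate}, so we must show that $(1-E_\W)A_R^*\xi\to0$. By linearity, the uniform bound and regularity of the spectral measure, we may take $\xi=E(K)B\W$, where $K\subset C_+$ is compact and its directions lie in an open hemisphere.

We first create $\xi$ approximately from a single sphere. Choose a Schwartz function $b'$ such that $\ti{b'}(p^0,\hp^+)=1/(2\pi i)$ and $\ti{b'}(p^0,\hp^-)=0$ in a bounded neighborhood $V$ of $K$ which stays away from $\vp=0$. Given $\vep>0$, choose $\zeta\in C_c^\infty(V)$ with $\|\zeta(P)B\W-\xi\|\le\vep$. Smear $B$ with a Schwartz function to get an operator $B'$ with $B'\W=|\vec P|\zeta(P)B\W$. By \eqref{mr},
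\[
 B'[r,b']\W=e^{irP^-}\zeta(P)B\W+O(r^{-1}).
\]
As $e^{irP^-}\xi=\xi$, this vector is within $\vep+O(r^{-1})$ of $\xi$. Its energy is bounded independently of $\vep$. Since $C[r,b]^*\W=0$, it follows that
\begin{equation}\label{tocomm}
 \limsup_{R\to\infty}\Big\|A_R^*\xi-\int g_R(r)\big[C[r,b]^*,B'[r,b']\big]\W\,dr\Big\|\le\con\,\vep ,
\end{equation}
with a constant independent of $\vep$.

Next we extract the translation by $rl$ from the commutator:
\[
 \big[C[r,b]^*,B'[r,b']\big]\W=\int U(rl)\,\Phi_r(l)\,dl,
\]
\[
 \Phi_r(l)=\frac{r^2}{4\pi^2}\int\overline{b(s,l)}\,b'(s',l')\,\big[C^*(st),B'(s't+r(l'-l))\big]\W\,ds\,ds'\,dl' .
\]
Pass to the variables $\rho,\varphi$ of Lemma~\ref{sphere}, so that $r^2dl'=\rho\,d\rho\,d\varphi$. At fixed $\rho,\varphi$ and for $r\to\infty$, $l'$ tends to $l$, and $r(l'-l)$ tends to the tangent vector of length $\rho$ and azimuth $\varphi$. Inequality \eqref{major} supplies an integrable majorant. Hence $\Phi_r(l)$ converges boundedly to a vector $\Phi(l)$, and we may replace $\Phi_r$ by $\Phi$ in \eqref{tocomm}.

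What remains is an ergodic mean. In the closed future cone the equation $p\cdot l=0$ defines the ray through $l$. So by \eqref{gamma}, strongly,
\[
 \int g_R(r)U(rl)\,dr=\gamma_R(P\cdot l)\to E_\W+Q_l,\qquad Q_l=E(\{\omega l:\omega>0\}).
\]
The integral in \eqref{tocomm} therefore tends to $\int(E_\W+Q_l)\Phi(l)\,dl$. But $Q_lQ_{l'}=0$ for $l\ne l'$, and the diagonal has measure zero. Thus
\[
 \Big\|\int Q_l\Phi(l)\,dl\Big\|^2=\iint\big(\Phi(l),Q_lQ_{l'}\Phi(l')\big)\,dl\,dl'=0 .
\]
We conclude that $\limsup\|(1-E_\W)A_R^*\xi\|\le\con\,\vep$, with $\vep$ arbitrary.
\end{proof}

The one-particle vector of a band has the form required of $\xi$. Together with \eqref{rate}, the lemma gives
\begin{equation}\label{two}
 [A_R^*,A'_R]\W=A_R^*A'_R\W\to(\psi,\psi')\W .
\end{equation}

\para\label{strips}
Double commutators vanish in the limit. To see this, take a smooth $\chi\ge0$ supported in $(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(u-j)=1$. In one fixed frame, divide the sphere of directions into strips by
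\[
 \chi_j(p)=\chi(Np^3/p^0-j),\qquad|j|\le N .
\]
Let $A_R^j$ be $A_R$ with $b$ replaced by $\chi_jb$; its one-particle vector is $\chi_j(P)\psi$. Each strip has solid angle $O(1/N)$. By Lemma~\ref{sphere}(i), $A_R^j$ and its adjoint are $O(N^{-1/2})$ on $\Pi_\Lambda\Hc$, uniformly in $R$ and $j$.

Expand a double commutator of creators or their adjoints into the terms $[A^{j_1}_{1R},[A^{j_2}_{2R},A^{j_3}_{3R}]]$. Strips with $|j-j'|\ge2$ are disjoint. By Lemma~\ref{sphere}(ii) and the Jacobi identity, a term tends to zero on $\Pi_\Lambda\Hc$ unless $|j_2-j_3|\le1$ and $j_1$ is within $1$ of $j_2$ or $j_3$. There are $O(N)$ remaining terms, each of size $O(N^{-3/2})$. As $N$ is arbitrary,
\begin{equation}\label{double}
 \big\|[A_{1R},[A_{2R},A_{3R}]]\Pi_\Lambda\big\|\to0 ,
\end{equation}
and likewise with any of the operators replaced by their adjoints.

Now commute $A_R^*$ through $A'_{1R}\cdots A'_{mR}$ until it annihilates the vacuum. Move each resulting commutator to the right by \eqref{double}, and apply \eqref{two}. This gives
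\[
 A_R^*A'_{1R}\cdots A'_{mR}\W=\sum_{j=1}^m(\psi,\psi_j')\prod_{i\ne j}A'_{iR}\,\W+o(1).
\]
Induction yields \eqref{fock}, which completes the proof of (i).

\para
We turn to (ii), first for pairwise disjoint angular supports. For $R\le R'\le2R$ write $\Psi_{R'}-\Psi_R$ as a telescopic sum, and commute each difference $A_{jR'}-A_{jR}$ to the right. Lemma~\ref{sphere}(ii) gives
\[
 \|\Psi_{R'}-\Psi_R\|\le\con\sum_j\|(A_{jR'}-A_{jR})\W\|+\con\,R^{2-\kappa}.
\]
By \eqref{rate} this is bounded by a decreasing function of $R$ which is summable over powers of $2$. Hence $\Psi_R$ converges. This is the case treated in \cite{dh}.

For arbitrary supports, decompose every creator into strips. The terms of $\Psi_R$ whose indices differ pairwise by at least $2$ converge. By \eqref{fock}, the squared norm of the sum of the other terms has a limit not exceeding
\[
 n!\,\|F_N\,\psi_1\otimes\dots\otimes\psi_n\|^2 .
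\]
Here $F_N(p_1,\dots,p_n)\in[0,1]$ is the sum of the corresponding products $\prod_a\chi_{j_a}(p_a)$. It tends to zero as $N\to\infty$ wherever the numbers $p_a^3/p_a^0$ are distinct. This holds almost everywhere: the bound $\|\chi_j(P)\psi_a\|=O(N^{-1/2})$ shows that the distribution of $P^3/P^0$ in $\psi_a$ has no atoms. The remainder is thus arbitrarily small, and $\Psi_R$ is Cauchy.

\para
For (iii) we follow Buchholz \cite{bu75,bu77,bu90}. Let $B$ be local. By Lemma~\ref{sphere}(i) and density in the norm $\|\cdot\|_*$, we may assume that $b$ has compact support in $s$. Put
\[
 Z_R=(\p_0^2B)[g_R,b]=B^2_+[g_R,b]+B^2_-[g_R,b].
\]
Then $Z_R\W$ converges by (i), and $(1+P^0)^{-1}Z_R$ is uniformly bounded by Lemma~\ref{sphere}(i) for $B^*$.

Let $L$ be local and $\tau$ sufficiently large. The points of the localization region of $B(st+rl)$ differ from those of $L(\tau t)$ by $z+rl$, with $z$ in a compact subset of the open past cone. As $(z+rl)^2=z^2+2r\,z\cdot l<0$ for large $r$, the operators $Z_R$ and $L(\tau t)$ commute for large $R$. So $Z_R$ converges on $L(\tau t)\W=e^{i\tau P^0}L\W$. These vectors are total. Indeed, a vector orthogonal to them for large $\tau$ is orthogonal to them for all $\tau$, by analyticity in the upper half-plane, and $\W$ is cyclic.

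It follows that $(1+P^0)^{-1}Z_R$ converges strongly. The operator $B_\delta[g_R,b]$ is an integral of time translates of $Z_R$ against a Schwartz function, namely the second primitive of $\delta\phi(\delta u)$. Hence $(1+P^0)^{-1}B_\delta[g_R,b]$ converges strongly. Since its energy transfer is bounded, $B_\delta[g_R,b]$ converges on vectors of bounded energy. Products of such operators then converge on $\W$, and paragraph~\ref{reduce} gives the convergence of $\Psi_R$. Finally, Lemma~\ref{sphere}(i) and integration over $\delta$ give the strong convergence of $B^k_\pm[g_R,b]G$. This proves Theorem~\ref{hr}. \qed

\section{Conclusions and outlook}

The Fock structure of massless scattering states follows from positivity of energy, uniqueness of the vacuum and commutator decay with $\kappa>2$. The exponent enters through integrability over the plane tangent to the wave front. That integrability gives the uniform bounds, and it also turns the commutator of an annihilator and a creator into an ergodic mean. The averaging length may be any power $R^\eta$ with $0<\eta\le1$.

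For nonlocal fields the spectral condition is still needed in our proof, as in \cite{dh}. It is used only to sum the bound \eqref{rate}. All scalar products converge without it, and whether the vectors themselves always do remains open.

\appendix
\section{Two formulas on the sphere}

For a smooth function $h$ on the sphere and a unit vector $e$, let $h_e(c)$ be the mean of $h$ over the circle $\vl\cdot e=c$. Thus $h_e(\pm1)=h(\pm e)$. Gauss' theorem on a spherical cap gives
\[
 h_e'(c)=-\frac1{1+c}\int_0^1(\Delta_Sh)_e\big(c+v(1-c)\big)\,dv .
\]
Use this for $c\ge0$, and replace $e$ by $-e$ for $c\le0$. One finds $|h_e'|\le\|\Delta_Sh\|_\infty$ and then $|h_e''|\le\|\Delta_Sh\|_\infty+\|\Delta_S^2h\|_\infty$. Two integrations by parts in $c$ now yield
\begin{equation}\label{phase}
 r\int e^{-ir\vp\cdot\vl}\,h\,dl=\frac{2\pi i}{|\vp\,|}\Big[e^{-ir|\vp|}h(\hp)-e^{ir|\vp|}h(-\hp)\Big]+O\big(r^{-1}|\vp\,|^{-2}\big).
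\end{equation}

Next consider the superposition of plane waves
\[
 \sigma(\vx)=-\frac1{4\pi^2}\,\p_r\int\delta(\vl\cdot\vx-r)\,h\,dl,\qquad r>0 .
\]
The integral equals $2\pi|\vx|^{-1}\theta(|\vx|-r)\,h_{\hx}(r/|\vx|)$, so
\begin{equation}\label{radon}
 \sigma(\vx)=\frac{\delta(|\vx|-r)}{2\pi r}\,h(\hx)-\frac{\theta(|\vx|-r)}{2\pi|\vx|^2}\,h'_{\hx}(r/|\vx|).
\end{equation}
On the other hand, write $\delta(u)=(2\pi)^{-1}\int e^{i\omega u}d\omega$ and put $\vp=\omega\vl$, separately for $\omega>0$ and $\omega<0$. This gives, in the sense of distributions,
\begin{equation}\label{radonF}
 \int e^{-i\vp\cdot\vx}\sigma(\vx)\,d^3x=\frac i{|\vp\,|}\Big[e^{-ir|\vp|}h(\hp)-e^{ir|\vp|}h(-\hp)\Big].
\end{equation}

\end{document}
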